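# The exact minimax risk for estimating the increment density of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Jalal and Mariucci determined, up to a power of $\log n$, the minimax $L^2$ risk for estimating the density of an increment of a Lévy process. We close the logarithmic gap and obtain the exact asymptotic constant, uniformly in the sampling step. One estimator, which uses no model parameter, attains this constant. The lower bound is local and holds in every dimension. Stable processes turn out not to be least favourable.

## 1. The problem and previous results

A Lévy process $X$ is observed at times $\Delta,2\Delta,\dots,n\Delta$. Its increments $Y_1,\dots,Y_n$ are i.i.d. with density $f_\Delta$. For a class $\mathcal F$ of densities, put
$$R_n(\mathcal F)=\inf_T\sup_{f\in\mathcal F}\mathbb E_f\|T-f\|_2^2,$$
where $T$ ranges over all estimators.

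Duval, Jalal and Mariucci [3] consider processes with a Brownian part, and processes whose Lévy measure satisfies, for some $\alpha\in(0,2)$,
$$G_\nu(\eta):=\int_{|x|\le\eta}x^2\,\nu(dx)\ge M\eta^{2-\alpha}\qquad(0<\eta\le1).\tag{A}$$
Their Theorems 2 and 3 give the following orders. To my knowledge these are the best known bounds for this problem.

| Class | Lower bound | Upper bound |
|---|---|---|
| Brownian part of fixed size | $n^{-1}\Delta^{-1/2}$ | $n^{-1}(\log n/\Delta)^{1/2}$ |
| Pure jump, condition (A) | $n^{-1}\Delta^{-1/\alpha}$ | $n^{-1}(\log n/(M\Delta))^{1/\alpha}$ |

The second lower bound requires $\Delta<e^{-4/(2-\alpha)}$ and an upper bound on $M$. The risk bound for their adaptive estimator loses a further factor $\log n$. They suggest that the logarithms in the table are necessary, but do not prove it.

Sharper results exist for other classes of densities.

- Ibragimov and Khasminskii [7] found the exact constant for densities with a given compact spectrum.
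- Efromovich [4, Theorem 5.2] attained adaptively the exact risk $(\pi n)^{-1}(\log n/(2\gamma))^{1/r}$ on the ellipsoids $\int e^{2\gamma|u|^r}|\phi(u)|^2du\le Q$, where $\phi$ is the characteristic function.
- Kim [8] and Kim and Guntuboyina [9] found the rate $(\log n)^{d/2}/n$, without the constant, for Gaussian location mixtures on $\mathbb R^d$.

These lower bounds do not transfer to our problem, because their alternatives need not be infinitely divisible. Our main step is to construct a large affine family of densities that are all infinitely divisible.

## 2. Results

Throughout, $L=\frac12\log n$, $|S|$ is the Lebesgue measure of a set $S$, and $\hat q(u)=\int e^{iu\cdot x}q(x)\,dx$. Consider an infinitely divisible law on $\mathbb R^d$ with characteristic function $\phi$, Gaussian covariance $\Sigma$ and Lévy measure $\nu$. Define
$$\Psi(u)=-\log|\phi(u)|=\tfrac12u^\top\Sigma u+\int(1-\cos u\cdot x)\,\nu(dx),$$
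$$h(A)=A^{-2}\operatorname{tr}\Sigma+\int\min(1,|x|^2/A^2)\,\nu(dx).$$
We call $\Psi$ the *exponent*.

### 2.1 The global risk

Let $d=1$, $\Delta>0$ and $\sigma,M\ge0$ with $\sigma+M>0$. Define two classes.

- $\overline{\mathcal F}$ consists of the densities of $X_\Delta$ for which the Brownian coefficient is at least $\sigma$ and (A) holds.
- $\underline{\mathcal F}$ is the subclass in which the Brownian coefficient equals $\sigma$ and $\nu$ is absolutely continuous.

For $\sigma=0$, $\underline{\mathcal F}$ is the pure jump class $\mathcal F^\Delta_{0,M,\alpha}$ of [3]. Let $\mathcal F$ be any class with $\underline{\mathcal F}\subset\mathcal F\subset\overline{\mathcal F}$. With $\Psi$ the exponent of $X_\Delta$, set
$$\Lambda(t)=\sup_{\overline{\mathcal F}}\big|\{u>0:\Psi(u)\le t\}\big|.$$

Our estimator is a variant of the blockwise estimator of [4]. Put
$$\Phi_n(u)=\frac1n\sum_{l=1}^ne^{iuY_l},\qquad \rho=(\log n)^{-1/8}.$$
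Divide $(0,\infty)$ into the blocks $[(1+\rho)^j,(1+\rho)^{j+1})$, $j\in\mathbb Z$. *Keep* a block $B$ if $\int_B|\Phi_n|^2\ge2|B|/n$, and define
$$\tilde f_n(x)=\frac1\pi\operatorname{Re}\sum_{B\text{ kept}}\int_B\Phi_n(u)e^{-iux}\,du.$$
This estimator uses none of $\alpha,\sigma,M,\Delta$.

**Theorem 1.** Fix $\alpha\in(0,2)$. As $n\to\infty$, uniformly in $\sigma$, $M$ and $\Delta$,
$$R_n(\mathcal F)\sim\sup_{f\in\mathcal F}\mathbb E_f\|\tilde f_n-f\|_2^2\sim\frac{\Lambda(L)}{\pi n}.$$
Moreover, for all $n\ge2$, with constants depending only on $\alpha$,
$$R_n(\mathcal F)\asymp\frac1n\min\left\{\Big(\frac{\log n}{\sigma^2\Delta}\Big)^{1/2},\ \max\left[\Big(\frac{\log n}{M\Delta}\Big)^{1/\alpha},\Big(\frac{\log n}{M\Delta}\Big)^{1/2}\right]\right\}.$$

To evaluate the constant, let $\mathcal G_\alpha$ be the set of pure jump exponents with $G_\nu(\eta)\ge\eta^{2-\alpha}$ for all $\eta>0$. Define
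$$K_\alpha=\sup_{\Psi\in\mathcal G_\alpha}|\{u>0:\Psi(u)\le1\}|,$$
$$c_\alpha=(2-\alpha)\int_0^{2\pi}\frac{1-\cos y}{y^{1+\alpha}}\,dy,\qquad s_\alpha=(2-\alpha)\int_0^{\infty}\frac{1-\cos y}{y^{1+\alpha}}\,dy.$$

**Theorem 2.** The parameters $\sigma,M,\Delta$ may depend on $n$.

(a) If $M=0$, then $R_n(\mathcal F)\sim\dfrac{\sqrt{\log n}}{\pi\sigma n\sqrt\Delta}$.

(b) If $\sigma=0$ and $M\Delta=o(\log n)$, then $R_n(\mathcal F)\sim\dfrac{K_\alpha}{\pi n}\Big(\dfrac{\log n}{2M\Delta}\Big)^{1/\alpha}$.

(c) If $M\Delta/\log n\to\infty$, then $R_n(\mathcal F)\sim\dfrac1{\pi n}\Big(\dfrac{\log n}{(\sigma^2+M)\Delta}\Big)^{1/2}$.

(d) We have $s_\alpha^{-1/\alpha}<K_\alpha\le c_\alpha^{-1/\alpha}$. The second inequality is an equality for $1.05\le\alpha<2$, and is strict for $\alpha<1$.

(e) If $1.05\le\alpha<2$ and $M\Delta=o(\log n)$, then $R_n(\mathcal F)\sim u_n/(\pi n)$, where $u_n>0$ solves $\Delta(\sigma^2u^2+2c_\alpha Mu^\alpha)=\log n$.

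For $\alpha<1.05$, the constant $K_\alpha$ is given by its variational formula, and I do not have a closed form.

### 2.2 The local risk

For a density $f$ on $\mathbb R^d$, let $\mathcal N_\varepsilon(f)$ consist of the convolutions of $f$ with compound Poisson laws whose Lévy measure is absolutely continuous with mass at most $\varepsilon$. These laws lie within total variation distance $\varepsilon$ of $f$.

Call a sequence $(f_n)$ of infinitely divisible densities *tame* if there are $A_n>0$ such that
$$h_n(A_n)\to0,\qquad\sup_u(1+A_n|u|)^p|\phi_n(u)|\le n^{o(1)}\quad\text{for every }p>0.\tag{1}$$
A constant sequence is tame, with $A_n=\log n$, whenever $\Psi(u)/\log|u|\to\infty$ as $|u|\to\infty$. This is the Hartman–Wintner condition. It holds throughout the classes of [3], and also for some processes with Blumenthal–Getoor index zero.

**Theorem 3.** Let $(f_n)$ be tame, let $\varepsilon_n\ge n^{-o(1)}$, and put $V_n(t)=|\{u\in\mathbb R^d:\Psi_n(u)\le t\}|$. For every $\delta\in(0,1)$,
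$$(1-o(1))V_n((1-\delta)L)\le(2\pi)^dn\,R_n(\mathcal N_{\varepsilon_n}(f_n))\le(1+o(1))V_n((1+\delta)L).$$
The upper bound holds for the class of all densities whose characteristic function is bounded in modulus by $|\phi_n|$.

**Corollary 4.** Suppose the exponent of $X_1$ is asymptotic to $\gamma|u|^\alpha$ at infinity, with $\gamma>0$ and $0<\alpha\le2$. Let $\Delta=\Delta_n$ be bounded, let $\varepsilon_n\ge n^{-o(1)}$, and let $v_d$ be the volume of the unit ball. Then
$$R_n(\mathcal N_{\varepsilon_n}(f_\Delta))\sim\frac{v_d}{(2\pi)^dn}\Big(\frac{\log n}{2\gamma\Delta}\Big)^{d/\alpha}.$$
For $d=1$, $\tilde f_n$ attains this risk. Also, the minimax risk over all location mixtures of $N(0,I_d)$ is asymptotic to $v_d(2\pi)^{-d}(\log n)^{d/2}/n$.

A stable process with equality in (A) has $\gamma=Ms_\alpha$. By Theorem 2(b) and (d), its local constant is strictly smaller than the global one.

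### 2.3 Two standard facts

Since $2\Psi(u)=|\Sigma^{1/2}u|^2+\|e^{iu\cdot x}-1\|^2_{L^2(\nu)}$, we have
$$\sqrt{\Psi(u\pm v)}\le\sqrt{\Psi(u)}+\sqrt{\Psi(v)}.\tag{2}$$
Also,
$$\tfrac12\sup_{|u|\le1/A}\Psi(u)\le h(A)\le C_d\sup_{|u|\le1/A}\Psi(u).\tag{3}$$
The first inequality uses $1-\cos y\le2\min(1,y^2)$. The second follows by averaging $\Psi$ over the ball.

## 3. Proof of Theorem 3

We drop the index $n$. Rescaling the observations multiplies the risk and $V$ by the same factor, so we may assume $A_n=1$. Write $h=h(1)$, so that $h\to0$. All claims below are for $n$ large.

### Upper bound

Take the inverse Fourier transform of $\Phi_n\mathbf 1\{\Psi\le(1+\delta)L\}$. By Plancherel's identity, $(2\pi)^dn$ times its risk is at most
$$V((1+\delta)L)+ne^{-(2-\delta)(1+\delta)L}\int|\phi|^\delta.$$
By (1), the second term is at most $n^{-\delta(1-\delta)/2+o(1)}$. By (3), the first term is at least $v_d$. This proves the upper bound.

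### Lower bound

We may decrease $\varepsilon$ so that $\varepsilon\to0$ and $\varepsilon=n^{-o(1)}$. Let $\nu_1$ be the restriction of $\nu$ to $\{|x|>1\}$. Its mass $\lambda$ is at most $h$. After a translation,
$$\phi=\phi_0\,e^{\hat\nu_1-\lambda},\qquad\phi_0=e^{-\psi},$$
$$\psi(u)=\tfrac12u^\top\Sigma u+\int_{|x|\le1}(1-e^{iu\cdot x}+iu\cdot x)\,\nu(dx).$$
Let $f_0$ be the density with transform $\phi_0$, and let $\Psi_0=\operatorname{Re}\psi$. Then
$$\Psi-1\le\Psi_0\le\Psi,\qquad\Psi_0(u)\le h|u|^2/2,\qquad\int|x|^2f_0\le h.$$
Furthermore, $|\nabla\psi(u)|\le|u|$ and $|\partial^\beta\psi|\le1$ for $|\beta|\ge2$. Hence
$$|\partial^\beta(\phi_0^{\pm1})(u)|\le C_\beta(1+|u|)^{|\beta|}|\phi_0(u)|^{\pm1}.\tag{4}$$
By (1), the set $\{\Psi_0\le L\}$ lies in a centred ball of radius $n^{o(1)}$.

Fix an integer $N>2/\delta$, and put
$$s=\frac{(1-\delta)L}{4N^2},\qquad\Omega=\{u:4s<\Psi(u)\le(1-\delta)L\}.$$
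By (2), the $N$-fold sumset of the compact set $\{\Psi\le4s\}$ lies in $\{\Psi\le(1-\delta)L\}$. The Brunn–Minkowski inequality therefore gives
$$|\Omega|\ge(1-N^{-d})\,V((1-\delta)L).\tag{5}$$
We construct one prior under which estimating the characteristic function costs at least $(1-o(1))/n$ at every point of $\Omega$.

**Step 1: a band-limited approximation of $f_0$.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define a real Schwartz function $w$ by
$$\hat w=\phi_0\,\chi(\Psi_0-s).$$
Let $g_0(x)\propto(1+|x|^2)^{-(d+1)/2}$ be the standard Cauchy density on $\mathbb R^d$. The transform of $f_0-w$ vanishes where $\Psi_0<s$, and $|\phi_0|\le e^{-s}$ elsewhere. By Plancherel's identity, the derivative bounds above, and (1),
$$\begin{aligned}\int\frac{(f_0-w)^2}{g_0}&\le C\sum_{|\beta|\le d+1}\|\partial^\beta(\phi_0-\hat w)\|_2^2\\&\le Ce^{-s}\int(1+|u|)^{2d+2}|\phi_0|=o(\varepsilon).\end{aligned}\tag{6}$$
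The last step holds because $e^{-s}$ is a fixed negative power of $n$.

**Step 2: the perturbations.** Let $\mathcal K$ be the set of points of $\mathbb Z^d$ within distance $\sqrt d$ of $\Omega$. It has at most $n^{o(1)}$ elements. For $j\in J=\mathcal K\times\{1,2\}$, define $e_j$ by
$$e_{k,1}(x)=w(x)\cos(k\cdot x),\qquad e_{k,2}(x)=w(x)\sin(k\cdot x).$$
By (2), each $k\in\mathcal K$ satisfies
$$\sqrt{4s-1}-1\le\sqrt{\Psi_0(k)}\le\sqrt{(1-\delta)L}+1.$$
The left inequality gives $\hat w(\pm k)=0$, so $\int e_j=0$. The right inequality, together with (2) and $N>2/\delta$, shows that on the support of $\hat e_j$,
$$\sqrt{\Psi_0}\le\sqrt{(1-\delta)L}+1+\sqrt{s+1}\le\sqrt{(1-\delta/2)L}.$$

Define real functions $q_j$ by $\hat q_j=\hat e_j/\phi_0$. By (4), the derivatives of $\hat q_j$ of order at most $d+1$ have $L^1$ norm at most $n^{1/2-\delta/4+o(1)}$. Thus $|q_j|\le n^{1/2-\delta/4+o(1)}g_0$, uniformly in $j$.

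Set $\tau=n^{-1/2+\delta/8}$. For $\theta\in[-\tau,\tau]^J$, write $e_\theta=\sum_j\theta_je_j$ and $q_\theta=\sum_j\theta_jq_j$. Uniformly in $\theta$,
$$|q_\theta|\le n^{-\delta/8+o(1)}g_0.\tag{7}$$

**Step 3: a majorant that is stable under convolution.** Let $\bar\nu=\nu_1/\lambda$, or the point mass at $0$ if $\lambda=0$. Define
$$g=\sum_{l\ge0}a_l\,\bar\nu^{*l}*g_0,\qquad a_l=\frac1{(l+1)(l+2)}.$$
The weights satisfy $\sum_l a_l=1$, $a_l\le3a_{l+1}$, and $\sum_{i=0}^la_ia_{l-i}\le2a_{\lceil l/2\rceil}\le8a_l$. Also, $g_0*g_0(x)=2^{-d}g_0(x/2)\le2g_0(x)$. So $g$ is a probability density with
$$g\ge g_0/2,\qquad\nu_1*g\le3\lambda g,\qquad g*g\le16g.\tag{8}$$

**Step 4: an affine family inside $\mathcal N_\varepsilon(f)$.** Let $f_*$ have transform $\phi_*=\phi\,e^{\varepsilon(\hat g-1)}$. We claim that
$$f_\theta:=f_*+e_\theta\in\mathcal N_\varepsilon(f)\qquad\text{for all }\theta\in[-\tau,\tau]^J.$$

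Let $\omega=\nu_1+\varepsilon g\,dx$. By (8), $\omega*g\le g$. The real function
$$z_\theta=e^{\lambda+\varepsilon}\sum_{l\ge0}\frac{(-1)^l}{l!}\,\omega^{*l}*q_\theta$$
has transform $\hat e_\theta/\phi_*$. By (7) and (8), $|z_\theta|\le\zeta g$ with $\zeta=n^{-\delta/8+o(1)}=o(\varepsilon)$.

Now take a convolution logarithm, as in decompounding [2]:
$$y_\theta=\sum_{l\ge1}\frac{(-1)^{l-1}}l\,z_\theta^{*l},\qquad|y_\theta|\le\sum_{l\ge1}16^{l-1}\zeta^lg\le\frac\varepsilon2\,g.$$
Then $e^{\hat y_\theta}=1+\hat e_\theta/\phi_*$. Since $\hat z_\theta(0)=0$, we also have $\int y_\theta=0$. Hence $g_\theta=\varepsilon g+y_\theta$ satisfies $g_\theta\ge\varepsilon g/2$, has mass $\varepsilon$, and
$$\phi\,e^{\hat g_\theta-\varepsilon}=\phi_*\,e^{\hat y_\theta}=\phi_*+\hat e_\theta.$$
This proves the claim.

**Step 5: the information bound.** The density $f_\theta$ is the convolution of $f_0$ with the compound Poisson law of Lévy measure $\nu_1+g_\theta\,dx$. Since $f_0$ has mass at least $1/2$ in the unit ball,
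$$f_\theta\ge e^{-\lambda-\varepsilon}(f_0+f_0*g_\theta)\ge e^{-\lambda-\varepsilon}(f_0+c\,\varepsilon g_0),$$
where $c>0$ depends only on $d$. By the triangle inequality and (6), uniformly in $\theta$,
$$\Big(\int\frac{w^2}{f_\theta}\Big)^{1/2}\le\Big(\int\frac{f_0^2}{f_\theta}\Big)^{1/2}+\Big(\int\frac{(f_0-w)^2}{f_\theta}\Big)^{1/2}\le1+o(1).\tag{9}$$

**Step 6: the Bayes risk.** We use the van Trees argument [5], which Golubev and Levit [6] applied to analytic densities. Give the $\theta_j$ independent priors with density $\tau^{-1}\cos^2(\pi t/(2\tau))$ on $[-\tau,\tau]$. This density has Fisher information $\pi^2/\tau^2=o(n)$.

Let $S_j$ be the derivative in $\theta_j$ of the log joint density of $(\theta,Y_1,\dots,Y_n)$. Expectations in this step are under the joint law. Since $e_{k,1}^2+e_{k,2}^2=w^2$, (9) gives
$$\mathbb E(S_{k,1}^2+S_{k,2}^2)=n\,\mathbb E\int\frac{w^2}{f_\theta}+\frac{2\pi^2}{\tau^2}\le(1+o(1))\,n.$$

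Fix $u\in\Omega$, and choose $k\in\mathcal K$ with $|u-k|\le\sqrt d$. Let $T$ be a square-integrable complex statistic, and put $\xi=T-\hat f_\theta(u)$. The prior vanishes on the boundary, so integration by parts gives
$$\begin{aligned}\mathbb E\big[S_{k,1}\operatorname{Re}\xi+S_{k,2}\operatorname{Im}\xi\big]&=\int\big(e_{k,1}\cos(u\cdot x)+e_{k,2}\sin(u\cdot x)\big)\,dx\\&=\operatorname{Re}\hat w(u-k)=\operatorname{Re}\phi_0(u-k)\ge1-\frac{hd}2.\end{aligned}$$
By Cauchy–Schwarz, $\mathbb E|\xi|^2\ge(1-o(1))/n$, uniformly in $u\in\Omega$ and $T$.

Apply this to the Fourier transform of an arbitrary estimator and integrate over $\Omega$. Plancherel's identity gives
$$(2\pi)^dn\,R_n(\mathcal N_\varepsilon(f))\ge(1-o(1))\,|\Omega|.$$
Now use (5) and let $N\to\infty$. ∎

## 4. The risk of the block estimator

The next result is a blockwise oracle inequality of the kind proved in [4]. We need a version that is uniform over all scales and has no upper frequency limit.

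**Proposition 5.** There is an absolute constant $C$ such that, for $n\ge5$ and every bounded density $f$ on $\mathbb R$,
$$\pi\,\mathbb E\|\tilde f_n-f\|_2^2\le\sum_B\min\Big\{(1+C\rho)\frac{|B|}n,\ C\int_B|\phi|^2\Big\}+\frac{C\|f\|_\infty}{\rho^3n}.$$

*Proof.* Put $D=2\pi\|f\|_\infty$. Fix a block $B$ of length $b$. We work in $L^2(B)$ with the real inner product $\langle v,v'\rangle=\operatorname{Re}\int_Bv\overline{v'}$. Write
$$a=\|\phi\|,\qquad\xi_l(u)=e^{iuY_l}-\phi(u),\qquad Z=\Phi_n-\phi=\frac1n\sum_l\xi_l.$$
Let $\ell_B=\|Z\|^2$ if $B$ is kept, and $\ell_B=a^2$ otherwise. Then $\pi\|\tilde f_n-f\|_2^2=\sum_B\ell_B$.

We have $\|\xi_l\|\le2\sqrt b$ and $\mathbb E\|\xi_l\|^2=b-a^2$. Plancherel's identity gives $a^2\le\min(b,D)$ and $\mathbb E\langle v,\xi_l\rangle^2\le D\|v\|^2$. Therefore
$$\begin{aligned}\operatorname{Var}\|Z\|^2&=\frac{n\operatorname{Var}\|\xi_1\|^2+2n(n-1)\,\mathbb E\langle\xi_1,\xi_2\rangle^2}{n^4}\\&\le\frac{4b^2}{n^3}+\frac{2Db}{n^2}.\end{aligned}\tag{10}$$

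*A bound for every block.* Let $W=\langle\phi/a,Z\rangle$, with $W=0$ if $a=0$. Then $\mathbb EW^2\le D/n$. If $B$ is dropped, then $a^2+2aW+\|Z\|^2<2b/n$ and $a\le\sqrt{2b/n}+\|Z\|$. So, whether or not $B$ is kept,
$$\ell_B\le\frac bn+\Big|\|Z\|^2-\frac bn\Big|+2\big(\sqrt{2b/n}+\|Z\|\big)|W|.$$
Taking expectations and using (10),
$$\mathbb E\ell_B\le\frac bn+C\Big(\frac{\sqrt{bD}}n+\frac b{n^{3/2}}\Big).\tag{11}$$

The block lengths form a geometric sequence of ratio $1+\rho$. So the blocks with $b\le D/\rho^2$ contribute at most $CD/(\rho^3n)$ in total.

For all other blocks, (11) gives $\mathbb E\ell_B\le(1+C\rho)b/n$. This is at most $Ca^2$ if $a^2>b/(100n)$.

It remains to treat blocks with $b>D/\rho^2$ and $a^2\le b/(100n)$. For these we also have $\mathbb E\ell_B\le a^2+r_B$, where
$$r_B=\mathbb E\big[\|Z\|^2\mathbf 1\{B\text{ kept}\}\big].$$
It suffices to show that the $r_B$ sum to at most $CD/(\rho n)$.

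*Blocks with $b\le n^7D$.* Bousquet's inequality [1] concerns $S=\sup_t\sum_lt(Y_l)$, where $t$ ranges over a countable class of centred functions with $|t|\le K$ and variance at most $D$. It states that
$$\mathbb P(S\ge\mathbb ES+x)\le\exp\Big(-\frac{x^2}{2nD+4K\,\mathbb ES+2Kx/3}\Big).$$
Apply it to $S=n\|Z\|$, with $K=2\sqrt b$ and $\mathbb ES\le\sqrt{nb}$. If $B$ is kept, then $S\ge(\sqrt2-0.1)\sqrt{nb}\ge1.3\sqrt{nb}$. Thus
$$\mathbb P(B\text{ kept})\le e^{-c\min(b/D,\sqrt n)}.$$
By (10), $\mathbb E\|Z\|^4\le7b^2/n^2$. Cauchy–Schwarz and $b/D\le n^7$ now give
$$r_B\le\frac{Cb}n\big(e^{-cb/(2D)}+e^{-c\sqrt n/2}\big)\le\frac{CD^2}{nb}.$$
The sum of these bounds over $b\ge D$ is at most $CD/(\rho n)$.

*Blocks with $b>n^7D$.* Let $\Gamma(x)=\int_B\cos(ux)\,du$, so that $|\Gamma(x)|\le\min(b,2/|x|)$. The block is kept exactly when
$$\sum_{l\ne l'}\Gamma(Y_l-Y_{l'})\ge nb.$$
Call a pair of observations *close* if their distance is less than $4n/b$. If at most one unordered pair is close, the sum is at most $2b+nb/2<nb$.

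Two given distinct pairs are both close with probability at most $(8n\|f\|_\infty/b)^2$, even if they share an index. Hence $\mathbb P(B\text{ kept})\le Cn^6D^2/b^2$. Since $\|Z\|^2\le4b$, we get $r_B\le Cn^6D^2/b$. The sum over $b>n^7D$ is again at most $CD/(\rho n)$. ∎

By Borel–Cantelli, the last probability bound also shows that the kept frequencies almost surely form a bounded set. So $\tilde f_n$ is well defined.

We use the proposition in the following form. Let $f$ be infinitely divisible and $\kappa\in(0,1)$. Let $\mathcal L_\kappa$ be the total length of the blocks that meet $\{u>0:\Psi(u)\le(1+\kappa)L\}$. On the other blocks, $n|\phi|^2\le|\phi|^\kappa$, because $(2-\kappa)(1+\kappa)\ge2$. Also, $\pi\|f\|_\infty\le\int_0^\infty|\phi|^\kappa$. Hence
$$\pi n\,\mathbb E\|\tilde f_n-f\|_2^2\le(1+C\rho)\,\mathcal L_\kappa+CL^{3/8}\int_0^\infty e^{-\kappa\Psi}.\tag{12}$$

## 5. Proofs of Theorem 1 and Corollary 4

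For Theorems 1 and 2 we take $\Delta=1$. This amounts to replacing $(\sigma^2,M)$ by $(\sigma^2\Delta,M\Delta)$. In their proofs, constants depend only on $\alpha$ unless indicated.

Put
$$H(u)=\sigma^2u^2+M\min(u^2,u^\alpha),\qquad m=H^{-1}.$$
For $y\ge1$,
$$y^\alpha H(u)\le H(yu)\le y^2H(u),\qquad y^{1/2}m(t)\le m(yt)\le y^{1/\alpha}m(t).\tag{13}$$
Since $1-\cos y\ge y^2/3$ for $|y|\le1$, condition (A) at $\eta=\min(1,1/u)$ gives
$$\Psi(u)\ge H(u)/3\qquad\text{for every law in }\overline{\mathcal F}.\tag{14}$$

The next lemma replaces any law in the class by one with a controlled spatial scale, while barely raising its exponent.

**Lemma 6.** Let $\Psi$ be the exponent of a law in $\overline{\mathcal F}$, and let $a,U>0$. There is a law in $\underline{\mathcal F}$ whose functions $\Psi^\circ$ and $h^\circ$ satisfy
$$\Psi^\circ\le\Psi+CH(a)\quad\text{on }[0,U],$$
$$\Psi^\circ(v)\le2h^\circ(1/v)\le CH(v)\quad\text{for }0<v\le a.$$

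*Proof.* Let $r=\min(1,1/a)$. Take Brownian coefficient $\sigma$, and the Lévy measure $\nu'$ on $(0,\infty)$ defined by
$$G_{\nu'}(\eta)=\begin{cases}\min\{G_\nu(\eta),Mr^{2-\alpha}\},&\eta\le r,\\ M\min(\eta,1)^{2-\alpha},&\eta\ge r.\end{cases}$$
It satisfies (A). Denote the corresponding functions by $\Psi'$ and $h'$.

On $(0,r]$ we have $dG_{\nu'}\le dG_\nu$. For $v\le a$, direct integration gives $\nu'((1/v,\infty))\le2H(v)/\alpha$. In particular, $\nu'((r,\infty))\le2H(a)/\alpha$. Therefore
$$\Psi'\le\Psi+4H(a)/\alpha,\qquad h'(1/v)\le(1+2/\alpha)H(v)\quad(v\le a).$$

To make the Lévy measure absolutely continuous, set
$$\Psi^\circ(u)=\frac1t\int_{1-t}^1y^{-2}\Psi'(yu)\,dy,\qquad0<t<\tfrac12.$$
This multiplies jump sizes by $y$ and intensities by $y^{-2}$, and then averages over $y$. The resulting Lévy measure is absolutely continuous. The Brownian coefficient is unchanged. The function $G_{\nu'}(\eta)$ is replaced by an average of the values $G_{\nu'}(\eta/y)$, so (A) is preserved.

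Finally, $h^\circ\le4h'$, and $\Psi^\circ\to\Psi'$ uniformly on $[0,U]$ as $t\to0$. Choose $t$ small. ∎

By (14), $\Lambda(t)\le m(3t)$. Lemma 6 with $a=m(t/C)$ gives $\Lambda(t)\ge m(t/C)$. Thus
$$\Lambda(t)\asymp m(t).\tag{15}$$
If $\Psi$ is the exponent of a law in $\overline{\mathcal F}$ and $y\ge1$, then so is $y^{-1}\Psi(y^{1/\alpha}\,\cdot)$. Hence
$$\Lambda(yt)\le y^{1/\alpha}\Lambda(t)\qquad(y\ge1).\tag{16}$$

To prove uniformity, we work along an arbitrary sequence of parameters $(\sigma,M)$.

**Lower bound in Theorem 1.** Fix $\delta\in(0,1/2)$. Choose a law in $\overline{\mathcal F}$ with
$$|\{u>0:\Psi(u)\le(1-2\delta)L\}|\ge(1-\delta)\,\Lambda((1-2\delta)L).$$
By (14), this set lies in $[0,m(3L)]$. Apply Lemma 6 with $a=m(1)$ and $U=m(3L)$, and call the resulting density $f^\circ$. For large $n$, we have $\Psi^\circ\le(1-\delta)L$ on this set.

The sequence $f^\circ$ is tame with $A_n=L/a$. Indeed, $h^\circ(A_n)\le CL^{-\alpha}$ by (13). Also, $\Psi^\circ(u)\ge(u/a)^\alpha/3$ for $u\ge a$, so the supremum in (1) is at most $C_pL^p$.

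Since $\mathcal N_1(f^\circ)\subset\underline{\mathcal F}$, Theorem 3 and (16) give
$$\pi n\,R_n(\underline{\mathcal F})\ge(1-o(1))(1-\delta)(1-2\delta)^{1/\alpha}\Lambda(L).$$
Let $\delta\to0$.

**Upper bound in Theorem 1.** Fix $\kappa\in(0,1)$ and a law in $\overline{\mathcal F}$. By (13)–(15),
$$\int_0^\infty e^{-\kappa\Psi}\le C_\kappa m(1)\le C_\kappa L^{-1/2}\Lambda(L).$$
So the last term of (12) is $o(\Lambda(L))$.

The set $S=\{u>0:\Psi(u)\le(1+\kappa)L\}$ lies in $(0,U]$, where $U=m(6L)$. Every block that meets $S$ has length at most $a=\rho U$. Moreover, $H(a)\le6\rho^\alpha L=o(L)$.

Apply Lemma 6 with these $a$ and $U$. By (2), on every block that meets $S$,
$$\sqrt{\Psi^\circ}\le\sqrt{(1+\kappa)L+CH(a)}+\sqrt{CH(a)}\le\sqrt{(1+2\kappa)L}$$
for $n\ge n_0(\alpha,\kappa)$. Consequently,
$$\mathcal L_\kappa\le\Lambda((1+2\kappa)L)\le(1+2\kappa)^{1/\alpha}\Lambda(L).$$
Insert this in (12) and let $\kappa\to0$. This proves the asymptotic statement.

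**All sample sizes.** By (15), $R_n(\mathcal F)\asymp m(L)/n$ for $n\ge n_0(\alpha)$. This is the order displayed in Theorem 1. For $2\le n<n_0$ the same order follows from (13) and
$$R_{n_0}(\mathcal F)\le R_n(\mathcal F)\le\sup_{f\in\mathcal F}\|f\|_2^2\le Cm(1).\qquad∎$$

**Proof of Corollary 4.** Let $\Psi_1$ be the exponent of $X_1$. For every $\eta>0$,
$$\tfrac12\gamma|u|^\alpha-C\le\Psi_1(u)\le\eta+C_\eta|u|^\alpha.$$
Take $A_n=L\Delta^{1/\alpha}$. By (3), $h_n(A_n)\le C(\eta\Delta+C_\eta L^{-\alpha})$ for every $\eta$, so $h_n(A_n)\to0$. The supremum in (1) is $O(L^p)$. Hence the sequence is tame.

For fixed $t>0$, we have $V_n(tL)\sim v_d\,(tL/(\gamma\Delta))^{d/\alpha}$. Apply Theorem 3 and let $\delta\to0$.

For $d=1$, every law in the neighbourhood has exponent at least $\Delta\Psi_1$. Thus
$$\mathcal L_\kappa\le(1+o(1))\Big(\frac{(1+\kappa)L}{\gamma\Delta}\Big)^{1/\alpha},\qquad\int_0^\infty e^{-\kappa\Psi}\le C_\kappa\Delta^{-1/\alpha}.$$
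Since $3/8<1/\alpha$, (12) shows that $\tilde f_n$ attains the bound.

Finally, the Gaussian location mixtures contain $\mathcal N_1(N(0,I_d))$, and their characteristic functions are bounded by $e^{-|u|^2/2}$. Both bounds of Theorem 3 therefore apply to them. ∎

## 6. Proof of Theorem 2

By Theorem 1, it suffices to evaluate $\Lambda(L)$.

**Part (a).** We have $\Psi(u)\ge\sigma^2u^2/2$, with equality for Brownian motion. So $\Lambda(L)=\sqrt{2L}/\sigma$.

**Part (b).** The set $\mathcal G_\alpha$ is invariant under $\Psi\mapsto y^{-\alpha}\Psi(y\,\cdot)$ for all $y>0$. Hence
$$\sup_{\Psi\in\mathcal G_\alpha}|\{u>0:\Psi(u)\le t\}|=K_\alpha t^{1/\alpha}.$$
Every element of $M\mathcal G_\alpha$ satisfies (A). Conversely, suppose $\nu$ satisfies (A). Adding the measure $M(2-\alpha)x^{-1-\alpha}\mathbf 1_{x>1}\,dx$ puts its jump exponent in $M\mathcal G_\alpha$, and raises it by at most $4M/\alpha$. Therefore
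$$K_\alpha(L/M)^{1/\alpha}\le\Lambda(L)\le K_\alpha(L/M+4/\alpha)^{1/\alpha}.$$
Since $L/M\to\infty$, (b) follows.

**Part (c).** By (14), only frequencies $u\le m(3L)$ matter, and $m(3L)\to0$. For $u\le1$, condition (A) at $\eta=1$ gives
$$\Psi(u)\ge\tfrac12(\sigma^2+M)\,u^2(1-u^2/12).$$
On the other hand, the law with Brownian coefficient $\sigma$ and $G_\nu(\eta)=M\min(\eta,1)^{2-\alpha}$ has $\Psi(u)\le\frac12(\sigma^2+M)u^2$. Hence $\Lambda(L)\sim\sqrt{2L/(\sigma^2+M)}$.

**Part (d), the upper bound.** The function $F(y)=(1-\cos y)/y^2$ decreases on $[0,2\pi]$, and $F(2\pi)=0$. For $\Psi\in\mathcal G_\alpha$ and $G=G_\nu$,
$$\begin{aligned}\Psi(1)\ge\int_{[0,2\pi)}F\,dG&=\int_0^{2\pi}G(y)(-F'(y))\,dy\\&\ge\int_0^{2\pi}y^{2-\alpha}(-F'(y))\,dy=c_\alpha.\end{aligned}\tag{17}$$
By scaling, $\Psi(u)\ge c_\alpha u^\alpha$ for all $u>0$. So $K_\alpha\le c_\alpha^{-1/\alpha}$.

**The lower bound.** Define $\Psi_*\in\mathcal G_\alpha$ by
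$$G_*(x)=\begin{cases}x^{2-\alpha},&0\le x<2\pi,\\(2\pi(k+1))^{2-\alpha},&2\pi k\le x<2\pi(k+1),\quad k\ge1.\end{cases}$$
Its jumps of size at least $2\pi$ lie in $2\pi\mathbb N$ and do not contribute at $u=1$. Hence $\Psi_*(1)=c_\alpha<s_\alpha$.

For $t\in(0,1)$, the exponent $(1-t)s_\alpha u^\alpha+t\Psi_*(u)$ lies in $\mathcal G_\alpha$. Choose $u_0<1$ such that $\Psi_*<s_\alpha$ on $[u_0,1]$. The combination is then below $s_\alpha$ on $[u_0,1]$, and also on $[0,u_0]$ if $t$ is small. By continuity it stays below $s_\alpha$ slightly beyond $1$. Thus $K_\alpha s_\alpha^{1/\alpha}>1$.

**Equality for $\alpha\ge1.05$.** It suffices to show that $\Psi_*\le c_\alpha$ on $[0,1]$. Put
$$S_\alpha(u)=\sum_{k\ge1}\frac{\sin^2(\pi ku)}{k^{1+\alpha}},\qquad J_\alpha=\int_0^1\frac{\sin^2(\pi y)}{y^{1+\alpha}}\,dy.$$
Then $c_\alpha=2(2-\alpha)(2\pi)^{-\alpha}J_\alpha$. For $\alpha\ge1$, concavity gives $(k+1)^{2-\alpha}-k^{2-\alpha}\le(2-\alpha)k^{1-\alpha}$. So, for $0\le u\le1$,
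$$\Psi_*(u)\le c_\alpha\big(u^\alpha+S_\alpha(u)/J_\alpha\big).$$
We must therefore prove
$$S_\alpha(u)\le J_\alpha(1-u^\alpha),\qquad0<u<1.\tag{18}$$
The left side decreases with $\alpha$ and the right side increases. So it is enough to treat $\alpha=21/20$.

Write $v=1-u$. The Fourier series of the Bernoulli polynomials give $S_1(u)=\pi^2uv/2$ and $S_3(u)=\pi^4u^2v^2/6$. By Hölder's inequality,
$$S_\alpha(u)\le S_1(u)^{39/40}S_3(u)^{1/40}=\frac{\pi^2}2\,uv\Big(\frac{\pi^2uv}3\Big)^{1/40}.$$
The inequality $\sinh(\alpha x)\ge\alpha\sinh x$, with $u=e^{-2x}$, gives $1-u^\alpha\ge\alpha vu^{1/40}$. Also,
$$J_\alpha\ge J_1=\pi\operatorname{Si}(2\pi)>1.4\,\pi,$$
since the sine integral has the value $\operatorname{Si}(2\pi)=1.418\ldots$. Finally, $uv^{1/40}$ is largest at $v=1/41$. Together these give
$$\frac{S_\alpha(u)}{J_\alpha(1-u^\alpha)}\le\frac{\pi}{2.94}\cdot\frac{40}{41}\Big(\frac{\pi^2}{123}\Big)^{1/40}<1.05\,e^{-1/20}<1.$$
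This proves (18).

**Strict inequality for $\alpha<1$.** Suppose that $K_\alpha=c_\alpha^{-1/\alpha}$. Then there are $\Psi_j\in\mathcal G_\alpha$ whose sets
$$E_j=\{u>0:\Psi_j(u)\le c_\alpha\}\subset(0,1]$$
satisfy $|E_j|\ge1-2^{-j-3}$.

Since $|E_j|>3/4$, every point of $[0,1/2]$ is a difference of two points of $E_j$. By (2), $\Psi_j\le4c_\alpha$ on $[0,1/2]$. By (3), the integrals $\int\min(1,x^{-2})\,dG_j(x)$ are bounded.

Pass to a subsequence along which $dG_j$ converges vaguely on $[0,\infty)$ to a measure $dG$. The limit satisfies the same integral bound, and $dG([0,\eta])\ge\eta^{2-\alpha}$. The function
$$\Psi(u)=\int_{[0,\infty)}u^2F(ux)\,dG(x)$$
is continuous and satisfies $\Psi\le\liminf_j\Psi_j$. By Borel–Cantelli, almost every $u\in[0,1]$ lies in all but finitely many $E_j$. So $\Psi\le c_\alpha$ on $[0,1]$. The argument of (17) still applies to $\Psi$, and gives $\Psi(u)\ge c_\alpha u^\alpha$.

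Write $\Psi=P+Q$, where $P$ is the integral over $[0,2\pi)$. The function $P$ is smooth and $P(0)=0$. By (17), $P(1)=c_\alpha$ and $Q(1)=0$. So the part of $dG$ on $[2\pi,\infty)$ is carried by $2\pi\mathbb N$, and $Q(1-v)=Q(v)$. As $v\downarrow0$,
$$\Psi(1-v)=P(1-v)+\Psi(v)-P(v)\ge c_\alpha+c_\alpha v^\alpha-O(v).$$
For $\alpha<1$ and small $v$, this exceeds $c_\alpha$, a contradiction.

**Part (e).** The exponent $\sigma^2u^2/2+Mu_n^\alpha\Psi_*(u/u_n)$ belongs to a law in $\overline{\mathcal F}$. Since $\Psi_*\le c_\alpha$ on $[0,1]$, it is at most $L$ on $[0,u_n]$. Hence $\Lambda(L)\ge u_n$.

Conversely, the extension used in (b), combined with (17), shows that every exponent in the class satisfies
$$\Psi(u)\ge\sigma^2u^2/2+c_\alpha Mu^\alpha-4M/\alpha.$$
Thus $\Lambda(L)\le\big(1+4M/(\alpha L)\big)^{1/\alpha}u_n\sim u_n$. ∎
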